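\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{notn}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\Rh}{\widehat R}
\newcommand{\D}{\mathcal D}
\newcommand{\Db}{\mathcal D_{\mathrm b}}
\newcommand{\Dfb}{\mathcal D_{\mathrm b}^{\mathrm f}}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
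\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\VE}{\operatorname{V}}
\newcommand{\RG}{\mathbf R\Gamma_{\fa}}
\newcommand{\LL}{\mathbf L\Lambda^{\fa}}
\newcommand{\LLL}{\mathbf L\widehat\Lambda^{\fa}}
\newcommand{\limo}{\lim\nolimits^1}
\newcommand{\bbn}{\mathbb N}
\newcommand{\bbz}{\mathbb Z}
\numberwithin{equation}{lem}

\begin{document}

\title{Automatic finiteness for adic semidualizing complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\fa$-adic semidualizing complex over a commutative noetherian ring $R$ is a bounded $\fa$-torsion complex that satisfies a finiteness condition and whose derived endomorphism ring is the $\fa$-adic completion $\Rh$. We prove that the finiteness condition follows from the other requirements when $R/\fa$ is artinian or countable. The same holds for complexes with countably generated homology when $R/\fa$ is essentially of finite type over a field. Over an arbitrary ring the condition cannot be dropped, but it can be replaced by a test on flat modules. As an application, we classify all complexes with derived endomorphism ring $\Rh$ when $R/\fa$ is artinian, or countable of finite Krull dimension.
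\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In all that follows, $R$ is a commutative noetherian ring and $\fa$ is a proper ideal. We write $\Rh$ for the $\fa$-adic completion of $R$, and $K$ for the Koszul complex on generators $x_1,\dots,x_n$ of $\fa$.

\

An object that is meant to serve as the base of a duality is usually required to have only scalar endomorphisms, to have no self-extensions, and to be finite in some sense. Foxby's semidualizing modules~\cite{foxby} are finitely generated, as is the homology of Christensen's semidualizing complexes~\cite{christensen}. Kubik's quasi-dualizing modules~\cite{kubik} are artinian. Sather-Wagstaff and Wicklein~\cite{SW} brought these notions together in the \emph{$\fa$-adic semidualizing complexes}. Their main characterization~\cite[Theorems~1.2 and~4.6]{SW} says that a complex $M$ belongs to this class if and only if
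\begin{enumerate}[(1)]
\item the homology of $M$ is $\fa$-torsion,
\item $M$ is homologically bounded and $K\otimes_RM$ has finitely generated homology, and
\item $\RHom_R(M,M)\simeq\Rh$.
\end{enumerate}
Later extensions relax other parts of the definition and keep the finiteness. Positselski's pseudo-dualizing complexes of torsion modules~\cite{positselski} allow non-noetherian rings. The End-semidualizing modules of Ferraro and Lyle~\cite{FL} allow larger endomorphism rings.

The purpose of this paper is to remove condition~(2). Our main result is the following; see Corollary~\ref{cor:artinian} and Theorems~\ref{thm:cg} and~\ref{thm:countable}.

\begin{thm}\label{thm:A}
Let $M$ be an $R$-complex with $\fa$-torsion homology such that $\RHom_R(M,M)\simeq\Rh$. Then $M$ is $\fa$-adically semidualizing in each of the following cases.
\begin{enumerate}[\rm(a)]
\item The ring $R/\fa$ is artinian.
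\item The ring $R/\fa$ is countable, and either $\dim(R/\fa)<\infty$ or $M$ is homologically bounded.
\item The ring $R/\fa$ is essentially of finite type over a field, and the homology of $M$ is countably generated.
\end{enumerate}
\end{thm}

Part~(a) shows that, over any local ring, ``artinian'' can be weakened to ``$\m$-torsion'' in Kubik's definition. Part~(b) applies, for instance, whenever $R/\fa$ is essentially of finite type over $\bbz$ or over a countable field. It has content already for $\fa=0$: \emph{over a countable noetherian ring, every module $M$ with $\Hom_R(M,M)\cong R$ and $\Ext^{i}_R(M,M)=0$ for $i\geq1$ is finitely generated.}

The closest precedent that we know concerns abelian groups $G$ with $\Ext^1_{\bbz}(G,G)=0$. Hausen~\cite{hausen} proved that such a group is free over a subring of $\mathbb Q$ if it is countable and torsion-free. G\"obel and Shelah~\cite{GS} showed that uncountable ones need be neither free nor cotorsion. In part~(b) nothing is assumed about the size of $M$, and bounding that size is the hardest step of the proof.

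Theorem~\ref{thm:A} needs some hypothesis on $R/\fa$. Section~\ref{sec:examples} gives a counterexample that is a torsion-free module of rank two over a discrete valuation ring. For arbitrary rings, we show that one can replace~(2) by asking that~(3) hold with flat coefficients; see Theorem~\ref{thm:flat}.

\begin{thm}\label{thm:B}
Let $M$ be an $R$-complex with $\fa$-torsion homology. Assume that $\dim(R/\fa)<\infty$ or that $M$ is homologically bounded. Then $M$ is $\fa$-adically semidualizing if and only if the natural morphism $\widehat F\to\RHom_R(M,M\otimes_RF)$ is an isomorphism for each flat $R$-module $F$. When $\dim(R/\fa)<\infty$, it is enough to test free modules.
\end{thm}

Sather-Wagstaff and Wicklein also show that the $\fa$-adic semidualizing $R$-complexes correspond bijectively to the semidualizing $\Rh$-complexes~\cite[Theorem~1.3]{SW}. Theorem~\ref{thm:A} lets us extend this to the complexes that satisfy condition~(3) alone; see Theorems~\ref{thm:class} and~\ref{thm:bij}. Here $\gamma_S$ is the colocalization functor with support in a subset $S\subseteq\Spec(R)$, studied by Nakamura and Yoshino~\cite{NY}.

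\begin{thm}\label{thm:C}
Assume that $R/\fa$ is artinian, or countable of finite Krull dimension. An $R$-complex $M$ satisfies $\RHom_R(M,M)\simeq\Rh$ if and only if $M\simeq\gamma_S(C)$ for a semidualizing $\Rh$-complex $C$ and a subset $S\supseteq\VE(\fa)$.

If $R$ itself is countable, then these complexes correspond bijectively, up to isomorphism, to the pairs consisting of a semidualizing $\Rh$-complex and a subset of $\{\p\in\Spec(R)\mid \fa\not\subseteq\p,\ \p+\fa\neq R\}$.
\end{thm}

The bijection of~\cite{SW} is the part of this correspondence where the subset is empty.

Section~\ref{sec:background} collects background. Section~\ref{sec:flat} proves Theorems~\ref{thm:A}(a) and~\ref{thm:B}. Section~\ref{sec:cg} verifies the flat test for countably generated complexes. It uses Mittag-Leffler conditions in a way that is familiar from infinite-dimensional tilting theory; see, e.g., \cite{AH}. Section~\ref{sec:countable} treats countable rings, and Section~\ref{sec:class} contains the classification.

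\section{Background}\label{sec:background}

\subsection*{Derived Categories}
Complexes are indexed homologically and may be unbounded. The derived category is $\D(R)$, with shift $\Sigma$. The full subcategories of complexes with bounded homology and with finitely generated total homology are $\Db(R)$ and $\Dfb(R)$. We set $\HH(X)=\bigoplus_i\HH_i(X)$. From now on, an unadorned $\otimes$ means $\otimes^{\mathbf L}_R$, and an unadorned $\RHom$ is taken over $R$.

For a prime $\p$, let $\kappa(\p)$ be its residue field, and let $K(\p)$ be the Koszul complex on a generating sequence for $\p$. The \emph{support} of $X$ is
$\supp(X)=\{\p\mid\kappa(\p)\otimes X\not\simeq0\}$.

\begin{fact}\label{fact:koszul}
Let $L$ be the Koszul complex on $e$ elements that generate an ideal $\fb$. Then $\fb\HH(L\otimes X)=0$ and $\supp(L\otimes X)=\VE(\fb)\cap\supp(X)$. There are natural isomorphisms
\[L\otimes\RHom(X,Y)\simeq\RHom(X,L\otimes Y)\simeq\Sigma^e\RHom(L\otimes X,Y).\]
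\end{fact}

\begin{fact}\label{fact:neeman}
By Neeman~\cite[Theorem~2.8]{neeman}, the localizing subcategory generated by $X$ consists of the complexes $Y$ with $\supp(Y)\subseteq\supp(X)$. For such $Y$, therefore, $\RHom(X,Z)\simeq0$ implies $\RHom(Y,Z)\simeq0$, and $X\otimes Z\simeq0$ implies $Y\otimes Z\simeq0$. In particular, if $K\otimes Z\simeq0$ and $\supp(Y)\subseteq\VE(\fa)$, then $\RHom(Y,Z)\simeq0\simeq Y\otimes Z$.
\end{fact}

\subsection*{Torsion and Completion}
The derived torsion and completion functors are $\RG$ and $\LL$. We write $\LLL$ for $\LL$ regarded as a functor to $\D(\Rh)$. For a flat module $F$ one has $\LL F\simeq\widehat F$. A complex is \emph{$\fa$-torsion} if its homology is. This is equivalent to $\supp(X)\subseteq\VE(\fa)$, and also to $\RG X\simeq X$; see~\cite[Fact~2.4]{SW}.

\begin{fact}[\cite{AJL,PSY}]\label{fact:mgm}
The complex $\RG R$ is the homotopy colimit of the complexes $\Sigma^{-n}K(x_1^t,\dots,x_n^t)$, and it is isomorphic to a bounded complex of free modules. One has $\RG X\simeq\RG R\otimes X$ and $\LL X\simeq\RHom(\RG R,X)$, and
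\[\LL\RHom(X,Y)\simeq\RHom(X,\LL Y)\simeq\RHom(\RG X,Y)\simeq\RHom(\RG X,\RG Y).\]
For a morphism $\alpha$, if one of $K\otimes\alpha$, $\RG\alpha$, $\LL\alpha$ is an isomorphism, then all three are. This is the case for the natural morphisms $\RG X\to X\to\LL X$.
\end{fact}

Each $K(x_1^t,\dots,x_n^t)$ is an iterated extension of unshifted copies of $K$. The first assertion of Fact~\ref{fact:mgm} thus yields the following.

\begin{fact}\label{fact:lift}
Let $X$ be $\fa$-torsion. If $\HH(K\otimes X)$ is bounded, or countable, then so is $\HH(X)$.
\end{fact}

A complex $M\in\Db(R)$ is \emph{$\fa$-adically finite} if it is $\fa$-torsion and $K\otimes M\in\Dfb(R)$. It is \emph{$\fa$-adically semidualizing} if, in addition, the homothety morphism $\Rh\to\RHom(M,M)$ is an isomorphism. The \emph{semidualizing} complexes are those obtained for $\fa=0$.

\begin{fact}[{\cite[Theorems~4.6 and~5.14]{SW}}]\label{fact:SW}
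An $\fa$-adically finite complex $M$ is $\fa$-adically semidualizing if and only if $\RHom(M,M)\simeq\Rh$ in $\D(R)$. In that case $\LLL M$ is semidualizing over $\Rh$. Conversely, if $C$ is semidualizing over $\Rh$, then the $R$-complex $\RG C$ is $\fa$-adically semidualizing and $\LLL\RG C\simeq C$.
\end{fact}

\subsection*{Towers}
A \emph{tower} is an inverse system $H_1\leftarrow H_2\leftarrow\cdots$ of modules. It is \emph{Mittag-Leffler} if, for each $a$, the images of the maps $H_t\to H_a$ stabilize. In that case $\limo H_t=0$, and $\lim H_t$ maps onto each stable image. The functor $\limo$ is right exact on towers. The last assertion of the next fact is the argument of Gray~\cite{gray}.

\begin{fact}\label{fact:gray}
Given a tower $(H_t)$ and an index $a$, let $I_t$ be the image of $H_t\to H_a$. Then $\limo H_t$ maps onto
\[\limo I_t\cong\operatorname{Coker}(H_a\to\lim H_a/I_t).\]
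If the chain $(I_t)$ does not stabilize, then $\lim H_a/I_t$ has at least $2^{\aleph_0}$ elements. Hence a tower of modules of cardinality less than $2^{\aleph_0}$ with $\limo H_t=0$ is Mittag-Leffler.
\end{fact}

\section{Fibres and Flat Modules}\label{sec:flat}

In this section we extract finiteness from the homothety morphism, first at maximal ideals and then globally.

\begin{defn}\label{defn:scalar}
Given $M,X\in\D(R)$, let $\eta_X\colon X\to\RHom(M,M\otimes X)$ be the unit of adjunction. Let $\A(M)$ be the class of complexes $X$ for which $K\otimes\eta_X$ is an isomorphism. We call $M$ \emph{$\fa$-scalar} if $R\in\A(M)$.
\end{defn}

The class $\A(M)$ is thick. By Fact~\ref{fact:koszul}, the morphism $K\otimes\eta_X$ is identified with $\eta_{K\otimes X}$, so $\A(M)$ contains every $X$ with $K\otimes X\simeq0$.

If $M$ is $\fa$-torsion, then Fact~\ref{fact:mgm} shows that $\RHom(M,Y)\simeq\LL\RHom(M,Y)$ for all $Y$. For a flat module $F$, the morphism $\LL\eta_F$ then has the form $\widehat F\to\RHom(M,M\otimes F)$. This is the morphism in Theorem~\ref{thm:B}, and it is an isomorphism if and only if $F\in\A(M)$.

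\begin{lem}\label{lem:scalar}
If $\RHom(M,M)\simeq\Rh$, then $M$ is $\fa$-scalar. The converse holds when $M$ is $\fa$-torsion.
\end{lem}

\begin{proof}
The converse is the case $F=R$ of the preceding remarks.

Assume that $\RHom(M,M)\simeq\Rh$. Then $\eta_R$ is identified with a map $R\to\Rh$ of the form $r\mapsto ru$, where $u$ corresponds to the identity of the algebra $E=\Hom_{\D(R)}(M,M)$. The $R/\fa$-algebra $E/\fa E$ is free of rank one as a module. Its identity is nonzero modulo every maximal ideal of $R/\fa$, so it is a basis. Thus $u$ is a unit modulo $\fa\Rh$, and hence a unit in $\Rh$. Since $K\to K\otimes\Rh$ is an isomorphism, so is $K\otimes\eta_R$.
\end{proof}

The formula in the next lemma underlies both the usual Bass series identity for semidualizing complexes~\cite{christensen} and the computation of the cosupport of $\RHom$ in~\cite{BIK}. It requires no finiteness of $M$.

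\begin{lem}\label{lem:fibre}
Let $M$ be $\fa$-scalar and let $\p\in\VE(\fa)$. Set $\kappa=\kappa(\p)$, $W_i=\HH_i(\kappa\otimes M)$, and $W'_j=\HH_j(\RHom(\kappa,M))$.
\begin{enumerate}[\rm(a)]
\item For each $t$ one has $\Ext_R^{-t}(\kappa,R)\cong\prod_i\Hom_\kappa(W_i,W'_{i+t})$.
\item If $\RHom(\kappa,R)\not\simeq0$, then $W\neq0\neq W'$. Moreover, $W_i=0$ for $i\ll0$ and $W'_j=0$ for $j\gg0$.
\item If $\p$ is maximal, then the conclusions of {\rm(b)} hold and each $W_i$ is finite-dimensional.
\item If $L$ is a Koszul complex on generators of an ideal $\fb\supseteq\fa$ with $R/\fb$ artinian, then $\HH(L\otimes M)$ has finite length.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fact~\ref{fact:neeman}, applied to the cone of $\eta_R$, gives the first isomorphism below. The second is adjunction.
\[\RHom(\kappa,R)\simeq\RHom(\kappa,\RHom(M,M))\simeq\RHom_\kappa(\kappa\otimes M,\RHom(\kappa,M)).\]
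Now take homology.

(b) By~(a), there are $i$ and $j$ with $W_i\neq0\neq W'_j$. For any such pair we have $j\leq i$, since negative Ext modules vanish. This bounds $W$ below and $W'$ above.

(c) The spaces $\Ext^t_R(\kappa,R)$ are finite-dimensional and not all zero. Apply~(a) and~(b).

(d) The complex $L$ lies in the thick subcategory generated by the residue fields at the finitely many maximal ideals containing $\fb$. By~(c), the homology of $L\otimes M$ is bounded below and has finite length in each degree, and the homology of $\RHom(L,M)$ is bounded above. These two complexes agree up to shift.
\end{proof}

Here is Theorem~\ref{thm:A}(a) from the introduction.

\begin{cor}\label{cor:artinian}
Assume that $R/\fa$ is artinian. Every $\fa$-torsion complex $M$ with $\RHom(M,M)\simeq\Rh$ is $\fa$-adically semidualizing.
\end{cor}

\begin{proof}
Lemmas~\ref{lem:scalar} and~\ref{lem:fibre}(d) give $K\otimes M\in\Dfb(R)$. Hence $M\in\Db(R)$ by Fact~\ref{fact:lift}, and Fact~\ref{fact:SW} applies.
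\end{proof}

The next result is Theorem~\ref{thm:B}. Its proof detects finite generation by tensoring with a product of copies of $R$, an idea that goes back to Lenzing~\cite{lenzing}.

\begin{thm}\label{thm:flat}
Let $M$ be $\fa$-torsion, and set $d=\dim(R/\fa)$. Assume that $M\in\Db(R)$ or $d<\infty$. The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $M$ is $\fa$-adically semidualizing.
\item $\A(M)$ contains all flat $R$-modules.
\end{enumerate}
When $d<\infty$, they are also equivalent to the next one.
\begin{enumerate}[\rm(i)]
\item[\rm(iii)] $\A(M)$ contains all free $R$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
Set $N=K\otimes M$.

(i)$\implies$(ii). Let $F$ be flat. Since $N\in\Dfb(R)$ and $M\in\Db(R)$, tensor evaluation $\RHom(N,M)\otimes F\to\RHom(N,M\otimes F)$ is an isomorphism~\cite[Lemma~4.4]{AF}. By Fact~\ref{fact:koszul}, this identifies $K\otimes\eta_F$ with $K\otimes\eta_R\otimes F$, which is an isomorphism by Lemma~\ref{lem:scalar}.

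(ii)$\implies$(i). We have $\RHom(M,M)\simeq\Rh$ by Lemma~\ref{lem:scalar}. By Facts~\ref{fact:lift} and~\ref{fact:SW}, it suffices to show that $N\in\Dfb(R)$.

\emph{Claim 1: $\supp(M)=\VE(\fa)$.}
Let $\p\in\VE(\fa)$. Since $\RHom(M,M_\p)\simeq\RHom_{R_\p}(M_\p,M_\p)$, the condition $R_\p\in\A(M)$ says that $M_\p$ is $\fa R_\p$-scalar over $R_\p$. Lemma~\ref{lem:fibre}(c) over $R_\p$ gives $\kappa(\p)\otimes M\not\simeq0$.

\emph{Claim 2: each $\HH_i(N)$ is finitely generated.}
The module $F=R^{\bbn}$ is flat because $R$ is noetherian. Let $\nu\colon N\otimes F\to N^{\bbn}$ be the natural morphism, and consider the commutative square
\[
\begin{array}{ccc}
K\otimes F&\longrightarrow&\RHom(M,N\otimes F)\\
\big\downarrow&&\big\downarrow{\scriptstyle\RHom(M,\nu)}\\
K^{\bbn}&\longrightarrow&\RHom(M,N^{\bbn}).
\end{array}
\]
The left morphism is an isomorphism since $K$ is perfect. The horizontal ones are isomorphisms since $F,R\in\A(M)$. Thus the cone $Z$ of $\nu$ satisfies $\RHom(M,Z)\simeq0$.

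The homology of $Z$ is killed by $\fa^2$, so $\supp(Z)\subseteq\supp(M)$ by Claim~1. Fact~\ref{fact:neeman} gives $\RHom(Z,Z)\simeq0$, that is, $Z\simeq0$. Therefore $\HH_i(N)\otimes_RR^{\bbn}\to\HH_i(N)^{\bbn}$ is surjective. This means that every sequence of elements of $\HH_i(N)$ lies in a finitely generated submodule. Hence $\HH_i(N)$ is noetherian.

\emph{Claim 3: $N$ is homologically bounded.}
This is clear if $M\in\Db(R)$, so assume that $d<\infty$. Let $\p\in\VE(\fa)$. Extend $x_1,\dots,x_n$ to a sequence of length $e\leq n+d$ that generates a $\p R_\p$-primary ideal of $R_\p$. Let $L$ be its Koszul complex over $R_\p$, and set $N'=L\otimes_{R_\p}M_\p$. By Claim~1 and Lemma~\ref{lem:fibre}(d) over $R_\p$, the module $\HH(N')$ is nonzero of finite length. Let $s$ and $t$ be the largest and smallest degrees in which it is nonzero. Then
\[\HH_{s-t}(\RHom_{R_\p}(N',N'))\cong\Hom_{R_\p}(\HH_t(N'),\HH_s(N'))\neq0.\]
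Since $M_\p$ is $\fa R_\p$-scalar, Facts~\ref{fact:koszul} and~\ref{fact:neeman} give
$\RHom_{R_\p}(N',N')\simeq\Sigma^{-e}L\otimes_{R_\p}L$.
This complex vanishes above degree $e$, so $s-t\leq n+d$.

By Claim~2 and Nakayama's lemma, $\HH_i(N_\p)\neq0$ implies $\HH_i(N')\neq0$. So any two degrees in which $N_\p$ has homology differ by at most $n+d$. For each of the finitely many minimal primes $\q$ of $\fa$, use Claim~1 to choose $i_\q$ with $\HH_{i_\q}(N_\q)\neq0$. If $\p\supseteq\q$, then $\HH_{i_\q}(N_\p)\neq0$, and so $\HH_i(N_\p)=0$ whenever $|i-i_\q|>n+d$. This proves Claim~3, and with it~(i).

It remains to prove (iii)$\implies$(ii) when $d<\infty$. Let $F$ be flat, and let $F'$ be the $d$th syzygy in a free resolution of $F$. As $\A(M)$ is thick, it suffices to show that $F'\in\A(M)$. Flat $R/\fa$-modules have projective dimension at most $d$ by~\cite[Proposition~6]{jensen} and~\cite[II.3.2.6]{RG}. Hence $F'/\fa F'$ is projective over $R/\fa$. By Eilenberg's swindle, there is a free $R$-module $P$ such that $F'\oplus P$ becomes free modulo $\fa$. Lifting a basis gives a map $P'\to F'\oplus P$, with $P'$ free, that is bijective modulo $\fa$. Both modules are flat, so the cone $X$ satisfies $R/\fa\otimes X\simeq0$. Then $K\otimes X\simeq0$ by Fact~\ref{fact:neeman}. Thus $X$ and $P'$ are in $\A(M)$, and so is $F'$.
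\end{proof}

\section{Countably Generated Complexes}\label{sec:cg}

This section verifies the flat test for complexes with countably generated homology. We first isolate the property of $R/\fa$ that is needed.

\begin{defn}\label{defn:nc}
A noetherian ring $B$ is \emph{nowhere complete} if the following holds. For every $B$-module $U$ and every chain of submodules $U_1\supseteq U_2\supseteq\cdots$ that does not stabilize, the $B$-module $\lim U/U_m$ is not countably generated.
\end{defn}

\begin{prop}\label{prop:nc}
A noetherian ring $B$ is nowhere complete if it is countable or essentially of finite type over a field.
\end{prop}

\begin{proof}
The countable case is clear, since $\lim U/U_m$ is uncountable. So we may assume that $B=S^{-1}B'$, where $B'$ is a finitely generated algebra over an infinite field $k$.

Suppose that $\lim U/U_m$ is countably generated for a chain that does not stabilize. Replace $U$ by this limit, and $U_m$ by the kernel of the projection to $U/U_m$. Then $U$ is a complete metrizable group, $\bigcap_mU_m=0$, and each $U_m$ has infinite dimension over $k$.

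The $B'$-span of a countable generating set of $U$ has countable dimension over $k$. Write it as an increasing union of finite-dimensional subspaces $D_t$. In the same way, write $B'=\bigcup_tB_t$. Then $U$ is the union of the sets
\[Y_t=\{z\in U\mid sz\in D_t\text{ for some }s\in S\cap B_t\}.\]
We show that each $Y_t$ is nowhere dense, which contradicts Baire's theorem.

Fix $t$ and a coset $z_0+U_m$. Choose a finite-dimensional subspace $Z\subseteq U_m$ with $\dim Z>\dim B_t+\dim D_t$. Choose $m'\geq m$ with $Z\cap U_{m'}=0$, and set $\overline U=U/U_{m'}$. Let $X$ be the locally closed subvariety of the affine space $B_t\times D_t\times Z$ whose points $(s,v,z)$ satisfy
\[s(z_0+z)=v\text{ in }\overline U\qquad\text{and}\qquad s\colon Z\to\overline U\text{ is injective}.\]
These are algebraic conditions, since they involve only a finite-dimensional subspace of $\overline U$.

For a geometric point of $X$, the pair $(s,v)$ determines $z$. Thus $\dim X<\dim Z$. Since $k$ is infinite, some $z\in Z$ lies outside the image of $X$. Every element of $S$ acts bijectively on $\overline U$, so the coset $z_0+z+U_{m'}$ does not meet $Y_t$. This coset is contained in $z_0+U_m$, as desired.
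\end{proof}

\begin{lem}\label{lem:tower}
Let $B$ be nowhere complete, and let $(H_t)$ be a tower of countably generated $B$-modules. Assume that $H=\lim H_t$ and $\limo H_t$ are countably generated. Then the tower is Mittag-Leffler, and for $t\gg0$ the map $H\to H_t$ is an isomorphism onto the stable image.
\end{lem}

\begin{proof}
In the notation of Fact~\ref{fact:gray}, the module $\lim H_a/I_t$ is an extension of a quotient of $\limo H_t$ by a quotient of $H_a$. It is therefore countably generated, so the chain $(I_t)$ stabilizes. Thus the tower is Mittag-Leffler, and $H$ maps onto each stable image.

Let $J_t$ be the kernel of $H\to H_t$. Then $\lim H/J_t\cong H$ is countably generated, so the chain $(J_t)$ stabilizes. Its intersection is zero, so $J_t=0$ for $t\gg0$.
\end{proof}

In view of Proposition~\ref{prop:nc}, the next result contains Theorem~\ref{thm:A}(c).

\begin{thm}\label{thm:cg}
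Assume that $R/\fa$ is nowhere complete. Let $M$ be an $\fa$-torsion complex such that $\HH(M)$ is countably generated and $\RHom(M,M)\simeq\Rh$. If $M\in\Db(R)$ or $\dim(R/\fa)<\infty$, then $M$ is $\fa$-adically semidualizing.
\end{thm}

\begin{proof}
Over a noetherian ring, submodules of countably generated modules are countably generated. So the usual construction, by successively killing cycles, gives a semi-free resolution of $M$ with a countable basis. This resolution is the union of a chain $P_1\subseteq P_2\subseteq\cdots$ of subcomplexes, each spanned by finitely many basis elements.

Set $N=K\otimes M$ and $H_{i,t}=\HH_i(\RHom(P_t,N))$. Each $H_{i,t}$ is a countably generated $R/\fa$-module, by Fact~\ref{fact:koszul}. For a flat module $F$ we have $\HH_i(\RHom(P_t,N\otimes F))\cong H_{i,t}\otimes_RF$. Hence there are Milnor sequences, natural in $F$:
\[0\to\limo_t(H_{i+1,t}\otimes_RF)\to\HH_i(\RHom(M,N\otimes F))\to\lim\nolimits_t(H_{i,t}\otimes_RF)\to0.\]

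For $F=R$, the middle term is $\HH_i(K)$ by Lemma~\ref{lem:scalar}. It is finitely generated, so Lemma~\ref{lem:tower} applies to all the towers $(H_{i,t})_t$. Their $\limo$ terms vanish, and for $t\gg0$ we obtain exact sequences of towers
\[0\to\HH_i(K)\to H_{i,t}\to C_{i,t}\to0.\]
Here, for each $t$, the map $C_{i,s}\to C_{i,t}$ is zero when $s\gg t$.

These properties survive tensoring with a flat module $F$. Consequently $\limo_t(H_{i,t}\otimes_RF)=0$ and $\lim_t(H_{i,t}\otimes_RF)\cong\HH_i(K)\otimes_RF$. The Milnor sequence now shows that $K\otimes F\to\RHom(M,N\otimes F)$ is an isomorphism. That is, $F\in\A(M)$, and Theorem~\ref{thm:flat} applies.
\end{proof}

\section{Countable Rings}\label{sec:countable}

We now prove Theorem~\ref{thm:A}(b) by showing that $\HH(M)$ is countable. A first estimate bounds its cardinality strictly below $2^{\aleph_0}$. We do not assume the continuum hypothesis, so a second argument is needed to finish.

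\begin{notn}\label{notn:T}
Let $\p$ be a non-maximal prime such that $A=R/\p$ is countable, and set $\kappa=\kappa(\p)$. Choose a representative in $R$ for each nonzero element of $A$. List these as $f_1,f_2,\dots$, with each one repeated infinitely often. Set
\[T=R[f_1^{-1},f_2^{-1},\dots]=\operatorname{colim}(R\xrightarrow{f_1}R\xrightarrow{f_2}\cdots).\]
Then $T/\p T=\kappa$. The total homology of $T\otimes K(\p)$ is a finite-dimensional $\kappa$-vector space, so $T\otimes K(\p)$ lies in the thick subcategory generated by $\kappa$.

For an $R$-module $U$, let $\tau U$ denote the tower $U\xleftarrow{f_1}U\xleftarrow{f_2}\cdots$. For every complex $X$ there are natural exact sequences
\begin{equation}\label{eq:milnor}
0\to\limo\tau\HH_{i+1}(X)\to\HH_i(\RHom(T,X))\to\lim\tau\HH_i(X)\to0.
\end{equation}
\end{notn}

The nonvanishing in part~(c) below is, for countable $R$, Thompson's theorem that such rings have full cosupport~\cite{thompson}.

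\begin{lem}\label{lem:T}
Use Notation~\ref{notn:T}, and let $U$ be an $A$-module.
\begin{enumerate}[\rm(a)]
\item The tower $\tau U$ is Mittag-Leffler if and only if there is a nonzero $f\in A$ such that $fU\subseteq hU$ for all nonzero $h\in A$.
\item If $U$ is finitely generated, then $\lim\tau U=0$. If, moreover, $U$ is not torsion, then $\limo\tau U\neq0$.
\item The homology of $\RHom(\kappa,R)$ is nonzero and has cardinality at most $2^{\aleph_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For fixed $a$, each nonzero element of $A$ divides $f_a\cdots f_b$ for $b\gg a$. So the chain $(f_a\cdots f_bU)_b$ is cofinal among the submodules $hU$ with $h\neq0$. It stabilizes exactly when this family has a smallest member.

(b) Since $A$ is not a field, a finitely generated divisible $A$-module is zero by Nakayama's lemma. Hence $\lim\tau U=\Hom_A(\kappa,U)=0$. If $\limo\tau U=0$, then $\tau U$ is Mittag-Leffler by Fact~\ref{fact:gray}. For $f$ as in~(a), the module $fU$ is then divisible, so $fU=0$.

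(c) We have $\RHom(\kappa,R)\simeq\RHom(T,\RHom(A,R))$. The $A$-modules $\Ext^i_R(A,R)$ are finitely generated, hence countable. They are not all torsion, because $\RHom_{R_\p}(\kappa,R_\p)\not\simeq0$. Now use~(b) and~\eqref{eq:milnor}.
\end{proof}

\begin{lem}\label{lem:size}
Assume that $R/\fa$ is countable. Let $M\in\D(R)$, and let $\lambda$ be an infinite cardinal such that $|\HH(\kappa(\p)\otimes M)|\leq\lambda$ for all $\p\in\VE(\fa)$. Then $|\HH(L\otimes M)|\leq\lambda$ for $L=K$, and for $L=K(\p)$ with $\p\in\VE(\fa)$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the class of $R/\fa$-modules $X$ with $|\HH(X\otimes M)|\leq\lambda$. It has the two-out-of-three property for short exact sequences, and it is closed under countable increasing unions.

Suppose that $\p\in\VE(\fa)$ is maximal with $R/\p\notin\mathcal C$. The module $\kappa(\p)/(R/\p)$ is a countable increasing union of finitely generated modules. Each of these is filtered by modules $R/\q$ with $\q\supsetneq\p$. So $\kappa(\p)/(R/\p)$ is in $\mathcal C$. Since $\kappa(\p)\in\mathcal C$, we get $R/\p\in\mathcal C$, a contradiction.

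Thus $\mathcal C$ contains all finitely generated $R/\fa$-modules. In particular, it contains the finitely many nonzero homology modules of $L$.
\end{proof}

The next result is the key step.

\begin{prop}\label{prop:key}
Assume that $R/\fa$ is countable, and let $M$ be $\fa$-scalar. Then $\HH_i(\kappa(\p)\otimes M)$ is finite-dimensional over $\kappa(\p)$ for all $\p\in\VE(\fa)$ and all $i$.
\end{prop}

\begin{proof}
\emph{Claim 1: there is a cardinal $\lambda<2^{\aleph_0}$ such that $|\HH(K(\p)\otimes M)|\leq\lambda$ for all $\p\in\VE(\fa)$.}

Let $\mu=\dim_{\kappa(\p)}\HH_i(\kappa(\p)\otimes M)$. If $\p$ is maximal, then $\mu$ is finite by Lemma~\ref{lem:fibre}(c). Otherwise, Lemmas~\ref{lem:T}(c) and~\ref{lem:fibre}(a)--(b) give $2^\mu\leq2^{\aleph_0}$, so $\mu<2^{\aleph_0}$. There are only countably many pairs $(\p,i)$, and $2^{\aleph_0}$ has uncountable cofinality by K\"onig's theorem. Hence all these dimensions are bounded by one infinite cardinal $\lambda<2^{\aleph_0}$. Lemma~\ref{lem:size} now proves the claim.

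\smallskip
By Lemma~\ref{lem:fibre}(c), we may fix a non-maximal $\p\in\VE(\fa)$ for the rest of the proof. Use Notation~\ref{notn:T}, and set
\[L=K(\p),\qquad N=L\otimes M,\qquad Y=\RHom(T,N).\]

\emph{Claim 2: there is an integer $j$ such that $\HH_j(Y)\neq0$ and the morphism $\RHom(\kappa,N)\to Y$ induced by $T\to\kappa$ is bijective on $\HH_j$.}

By Lemmas~\ref{lem:T}(c) and~\ref{lem:fibre}(b), the homology of $\RHom(\kappa,M)$ is nonzero and bounded above. The complex $Y$ is a shift of $\RHom(T\otimes L,M)$, and $T\otimes L$ is in the thick subcategory generated by $\kappa$. So $\HH(Y)$ is bounded above. Also,
\[\RHom_T(\kappa,Y)\simeq\RHom(\kappa,N)\simeq L\otimes\RHom(\kappa,M)\not\simeq0,\]
so $Y\not\simeq0$. Let $j$ be the largest degree with $\HH_j(Y)\neq0$. On $\HH_j$, the morphism in question is the inclusion $\Hom_T(\kappa,\HH_j(Y))\to\HH_j(Y)$. This is bijective because $\p\HH(Y)=0$ by Fact~\ref{fact:koszul}. The claim follows.

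\smallskip
Fix $i$. Since $M$ is $\fa$-scalar, we have $\RHom(M,N)\simeq L$. Hence the complex
\[G=\RHom(A\otimes M,N)\simeq\RHom(A,L)\]
has homology modules that are finitely generated over $A$. Set $G'=\HH_{j-i+1}(G)$ and $U=\HH_{j+1}(N)$. Let $g$ be the size of a finite generating set of $G'$. We show that $\dim_\kappa\HH_i(\kappa\otimes M)\leq g$.

Suppose that $\HH_i(\kappa\otimes M)$ contains $r>g$ linearly independent elements. After clearing denominators, they come from $\HH_i(A\otimes M)$. So they define a morphism $w\colon\Sigma^iR^r\to A\otimes M$. Let
\[\phi=\RHom(w,N)\colon G\to\Sigma^{-i}N^r,\]
and let $\phi'\colon G'\to U^r$ be the induced map on $\HH_{j-i+1}$.

\emph{Claim 3: $\limo\tau U\neq0$ and $\limo\tau\operatorname{Coker}(\phi')=0$.}

The morphism $T\otimes w$ factors as
\[\Sigma^iT^r\to\Sigma^i\kappa^r\to\kappa\otimes M.\]
By linear independence, the second arrow is a split monomorphism in $\D(\kappa)$, hence in $\D(R)$. Thus $\RHom(T,\phi)\cong\RHom(T\otimes w,N)$ factors as
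\[\RHom(\kappa\otimes M,N)\to\Sigma^{-i}\RHom(\kappa,N)^r\to\Sigma^{-i}Y^r.\]
The first arrow is a split epimorphism, and the second is bijective on $\HH_{j-i}$ by Claim~2. So $\HH_{j-i}(\RHom(T,G))\to\HH_j(Y)^r$ is surjective.

By~\eqref{eq:milnor} and Lemma~\ref{lem:T}(b), the source of this surjection is $\limo\tau G'$. By naturality of~\eqref{eq:milnor}, it maps into the submodule $\limo\tau U^r$ of $\HH_j(Y)^r$. It follows that $\limo\tau U=\HH_j(Y)\neq0$, and that $\limo\tau G'\to\limo\tau U^r$ is surjective. The claim follows since $\limo$ is right exact.

\smallskip
By Claim~1, the $A$-module $\operatorname{Coker}(\phi')$ has cardinality less than $2^{\aleph_0}$. So its tower is Mittag-Leffler, by Claim~3 and Fact~\ref{fact:gray}. Lemma~\ref{lem:T}(a) provides a nonzero $f\in A$ such that
\begin{equation}\label{eq:approx}
fU^r\subseteq\phi'(G')+hU^r\qquad\text{for all nonzero }h\in A.
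\end{equation}

Consider the commutative ring $\Pi=\prod_{h\neq0}A$ and the $\Pi$-module $\overline U=\prod_{h\neq0}U/hU$. Let $z_1,\dots,z_g\in\overline U^{\,r}$ be the images of the generators of $G'$ under $\phi'$ followed by the diagonal map. Applying~\eqref{eq:approx} in each coordinate gives
\[f\overline U^{\,r}\subseteq\Pi z_1+\dots+\Pi z_g.\]
Hence $\overline U[f^{-1}]^r$ is generated by $g$ elements over $\Pi[f^{-1}]$. If $\overline U[f^{-1}]$ were nonzero, then it would map onto a residue field of $\Pi[f^{-1}]$, being finitely generated. This would force $r\leq g$. So $\overline U[f^{-1}]=0$.

Consequently some power $f^m$ kills $z_1,\dots,z_g$, and then $f^{m+1}\overline U=0$. In other words, $f^{m+1}U\subseteq hU$ for all nonzero $h\in A$. By Lemma~\ref{lem:T}(a), the tower $\tau U$ is Mittag-Leffler. This contradicts $\limo\tau U\neq0$.
\end{proof}

We can now prove Theorem~\ref{thm:A}(b).

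\begin{thm}\label{thm:countable}
Assume that $R/\fa$ is countable. Let $M$ be an $\fa$-torsion complex with $\RHom(M,M)\simeq\Rh$. If $M\in\Db(R)$ or $\dim(R/\fa)<\infty$, then $M$ is $\fa$-adically semidualizing.
\end{thm}

\begin{proof}
The complex $M$ is $\fa$-scalar by Lemma~\ref{lem:scalar}. By Proposition~\ref{prop:key}, Lemma~\ref{lem:size} applies with $\lambda=\aleph_0$, so $\HH(K\otimes M)$ is countable. Then $\HH(M)$ is countable by Fact~\ref{fact:lift}. Now apply Proposition~\ref{prop:nc} and Theorem~\ref{thm:cg}.
\end{proof}

For modules, the results so far read as follows.

\begin{cor}\label{cor:modules}
Assume that $R/\fa$ is artinian or countable. Let $M$ be an $\fa$-torsion $R$-module with $\Hom_R(M,M)\cong\Rh$ and $\Ext^i_R(M,M)=0$ for $i\geq1$. Then $\Ext^i_R(R/\fa,M)$ is finitely generated for all $i$. In particular, $M$ is artinian if $R/\fa$ is artinian, and $M$ is finitely generated if $\fa=0$.
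\end{cor}

\begin{proof}
By Corollary~\ref{cor:artinian} and Theorem~\ref{thm:countable}, the module $M$ is $\fa$-adically finite. Now use~\cite[Remark~2.7 and Example~2.8(c)]{SW}.
\end{proof}

\begin{disc}\label{disc:Z}
The paper~\cite{GS} also addresses prescribing the endomorphism algebra of a group without self-extensions. Corollary~\ref{cor:modules} shows that the algebra $\bbz$ occurs only for the group $\bbz$, so we record a direct check of this case.

Let $G$ be torsion-free with $\End(G)\cong\bbz$ and $\Ext^1(G,G)=0$. For each prime number $q$, the vanishing of Ext gives $\End(G)/q\End(G)\cong\End(G/qG)$. So $G/qG$ has order $q$. As $G$ is reduced, it is a proper, pure, dense subgroup of $\widehat\bbz=\prod_q\bbz_q$. Applying $\Hom(G,-)$ gives $\widehat\bbz/\bbz\cong\Hom(G,\widehat\bbz/G)$. Here $\widehat\bbz/G$ is a nonzero $\mathbb Q$-vector space, so $|G|<2^{\aleph_0}$.

If $w=(w_1,\dots,w_r)$ is a linearly independent sequence in $G$, then the same isomorphism shows that $G^r$ maps onto the profinite group $\widehat\bbz^r/\widehat\bbz w$. That group is therefore finite. So $r=1$, the element $w_1$ is an integer multiple of a unit $u$ of $\widehat\bbz$, and $G=\bbz u$.
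\end{disc}

\section{Complexes with Arbitrary Support}\label{sec:class}

In this section we drop the torsion hypothesis as well, and we prove Theorem~\ref{thm:C}.

\begin{fact}[\cite{NY}]\label{fact:gamma}
For $S\subseteq\Spec(R)$, let $\mathcal L_S$ be the localizing subcategory of complexes with support in $S$. Its inclusion in $\D(R)$ has a right adjoint $\gamma_S$. The counit $\gamma_S(Y)\to Y$ is characterized by two properties: $\gamma_S(Y)\in\mathcal L_S$, and its cone $Z$ satisfies $\RHom(X,Z)\simeq0$ for all $X\in\mathcal L_S$. One has $\gamma_{\VE(\fa)}\simeq\RG$, and $\gamma_{\Spec(R)}$ is the identity.
\end{fact}

Below, $\Rh$-complexes are regarded as $R$-complexes by restriction of scalars.

\begin{thm}\label{thm:class}
Assume that $R/\fa$ is artinian, or countable of finite Krull dimension. For $M\in\D(R)$, the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
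\item $\RHom(M,M)\simeq\Rh$.
\item $M\simeq\gamma_S(C)$ for a semidualizing $\Rh$-complex $C$ and a subset $S\supseteq\VE(\fa)$.
\end{enumerate}
When they hold, one has $C\simeq\LLL M$ in $\D(\Rh)$, and one may take $S=\supp(M)$.
\end{thm}

\begin{proof}
(i)$\implies$(ii). Set $M_0=\RG M$. Fact~\ref{fact:mgm} gives
\[\RHom(M_0,M_0)\simeq\LL\RHom(M,M)\simeq\LL\Rh\simeq\Rh.\]
By Corollary~\ref{cor:artinian} or Theorem~\ref{thm:countable}, the complex $M_0$ is $\fa$-adically semidualizing. So $C=\LLL M\simeq\LLL M_0$ is semidualizing over $\Rh$, by Fact~\ref{fact:SW}. The set $S=\supp(M)$ contains $\supp(M_0)$, which equals $\VE(\fa)$ by Claim~1 in the proof of Theorem~\ref{thm:flat}.

Apply $\RHom(M,-)$ to the morphism $M\to\LL M\simeq C$. The result is the completion morphism of $\RHom(M,M)\simeq\Rh$, which is an isomorphism. So the cone $Z$ of $M\to C$ satisfies $\RHom(M,Z)\simeq0$. Facts~\ref{fact:neeman} and~\ref{fact:gamma} now give $M\simeq\gamma_S(C)$.

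(ii)$\implies$(i). Since $K\in\mathcal L_S$, the counit $M\to C$ becomes an isomorphism under $\RHom(K,-)$, hence under $K\otimes-$ and under $\RG$. By Fact~\ref{fact:SW}, the complex $M_0=\RG M\simeq\RG C$ is $\fa$-adically semidualizing, and $\LLL M\simeq\LLL M_0\simeq C$. Therefore
\[\RHom(M,M)\simeq\RHom(M,C)\simeq\RHom(M,\LL M_0)\simeq\RHom(M_0,M_0)\simeq\Rh,\]
by Facts~\ref{fact:gamma} and~\ref{fact:mgm}.
\end{proof}

Thus $M$ is determined by $\LLL M$ and $\supp(M)$. For countable $R$, we can also say which supports occur. The Baire argument in the proof is the classical one for showing that complete torsion groups are bounded.

\begin{thm}\label{thm:bij}
Assume that $R$ is countable and $\dim(R/\fa)<\infty$. Set $\Omega=\{\p\in\Spec(R)\mid\p+\fa\neq R\}$. The rule $M\mapsto(\LLL M,\supp(M))$ induces a bijection between
\begin{enumerate}[\rm(a)]
\item the isomorphism classes of $R$-complexes $M$ with $\RHom(M,M)\simeq\Rh$, and
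\item the pairs consisting of an isomorphism class of semidualizing $\Rh$-complexes and a set $S$ with $\VE(\fa)\subseteq S\subseteq\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M=\gamma_S(C)$, where $C$ is semidualizing over $\Rh$ and $S\supseteq\VE(\fa)$. By Theorem~\ref{thm:class}, it suffices to prove that $\supp(M)=S\cap\Omega$. That theorem also gives $\VE(\fa)\subseteq\supp(M)\subseteq S$. For a prime $\p$, set $N=K(\p)\otimes M$.

If $\p\notin\Omega$, then $\p\Rh=\Rh$, so $\RHom(M,N)\simeq K(\p)\otimes\Rh\simeq0$. Since $\supp(N)\subseteq\supp(M)$, Fact~\ref{fact:neeman} gives $N\simeq0$. Hence $\p\notin\supp(M)$.

Now let $\p\in S\cap\Omega$, and suppose that $\p\notin\supp(M)$. Then $\p\notin\VE(\fa)$. As $\p\in\Omega$, it follows that $\p$ is not maximal, so we may use Notation~\ref{notn:T}. We have $\kappa\otimes M\simeq0$. Since $\p\in S$ and $C\simeq\LL C$, we also have
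\[\RHom(\kappa,M)\simeq\RHom(\kappa,C)\simeq\RHom(\RG\kappa,C)\simeq0.\]
The complex $T\otimes K(\p)$ is in the thick subcategory generated by $\kappa$, so $T\otimes N\simeq0$ and $\RHom(T,N)\simeq0$. By~\eqref{eq:milnor}, each $U=\HH_i(N)$ is a torsion $A$-module with $\lim\tau U=0=\limo\tau U$.

Set $U_t=f_1\cdots f_tU$. By Fact~\ref{fact:gray}, the module $U$ maps onto $\widehat U=\lim U/U_t$. So the complete metrizable group $\widehat U$ is the union of the countably many closed subgroups $(0:_{\widehat U}f)$ with $0\neq f\in A$. By Baire's theorem, one of these is open. This means that $fU_t\subseteq\bigcap_sU_s$ for some $t$ and some $f\neq0$. By Lemma~\ref{lem:T}(a), the tower $\tau U$ is Mittag-Leffler. Its limit is zero, so $U_t=0$ for $t\gg0$.

Thus each $\HH_i(N)$ is killed by an element of $R\smallsetminus\p$. Since $\RG R$ is isomorphic to a bounded complex of free modules, the same is true of each homology module of
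\[\RHom(\RG R,N)\simeq\LL N\simeq K(\p)\otimes C.\]
On the other hand, $\p$ lies in a maximal ideal that contains $\fa$. By going-down for the flat map $R\to\Rh$, some prime $\mathfrak P$ of $\Rh$ lies over $\p$. We have $C_{\mathfrak P}\not\simeq0$ because $C$ is semidualizing. Nakayama's lemma then gives $(K(\p)\otimes C)_{\mathfrak P}\not\simeq0$, a contradiction.
\end{proof}

For instance, let $R=\bbz$ and $\fa=q\bbz$, with $q$ prime. Up to shift, the only complexes with derived endomorphism ring $\bbz_q$ are the Pr\"ufer group $\bbz(q^\infty)$ and $\bbz_q$ itself.

\section{Examples}\label{sec:examples}

We conclude with two examples showing that Theorem~\ref{thm:A} fails for general rings, even for countably generated modules. In both, $\fa=0$.

\begin{ex}\label{ex:complete}
Let $(R,\m,k)$ be a complete local ring of positive dimension. The injective hull $E=E_R(k)$ is countably generated and satisfies $\RHom(E,E)\simeq R$. It is not finitely generated.
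\end{ex}

Here the failure is visible in the support, which is just $\{\m\}$. The next example has full support. The ring is a standard variant of a construction of Nagata~\cite[Appendix, Example~3]{nagata}.

\begin{ex}\label{ex:nagata}
Let $\ell\geq3$ be prime. Set $k=\mathbb F_\ell(a_0,a_1,\dots)$, $\widetilde R=k[\![t]\!]$, and $\widetilde Q=k(\!(t)\!)$. The coefficients of any element of the subfield $\widetilde Q^{\,\ell}(k,t)$ lie in a finite extension of $k^\ell$. So this subfield does not contain $\sum_ia_it^i$. Omitting one element from an $\ell$-basis of $\widetilde Q$ over it, we obtain a field $Q\supseteq k(t)$ with $[\widetilde Q:Q]=\ell$. Then $R=Q\cap\widetilde R$ is a discrete valuation ring with fraction field $Q$ and $t$-adic completion $\widetilde R$.

Let $W\subset\widetilde Q$ be a $Q$-hyperplane, and set $M=W\cap\widetilde R$. Both $Q$ and $W$ are dense in $\widetilde Q$. Hence $\widetilde R/R\cong\widetilde Q/Q$, and there is an exact sequence
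\[0\to M\to\widetilde R\to\widetilde Q/W\to0.\]
So $M$ is torsion-free of rank $\ell-1\geq2$, while $M/tM\cong k$. Thus $M$ has full support and is not finitely generated. It is countably generated, being a submodule of $W$.

Since $\RHom(Q,\widetilde R)\simeq0$, we have $\RHom(M,\widetilde R)\simeq\RHom(\widetilde R,\widetilde R)\simeq\widetilde R$. Therefore $\RHom(M,M)$ is the fibre of the restriction to $\widetilde R$ of the map
\[\rho\colon\widetilde Q\to\Hom_Q(W,\widetilde Q/W),\qquad\rho(z)(w)=zw+W.\]
The kernel $\{z\mid zW\subseteq W\}$ is a field between $Q$ and $\widetilde Q$, and it is not $\widetilde Q$. As $\ell$ is prime, it equals $Q$. Counting dimensions, we see that $\rho$ is surjective. Since $\widetilde R+Q=\widetilde Q$, the restriction of $\rho$ to $\widetilde R$ is surjective with kernel $R$. Hence $\RHom(M,M)\simeq R$.
\end{ex}

\begin{disc}\label{disc:open}
We do not know whether countable generation can be omitted from Theorem~\ref{thm:A}(c) when the field is uncountable, for instance when $R=\mathbb C[x,y]$ and $\fa=0$. The proof of Proposition~\ref{prop:key} uses that $\kappa(\p)$ is obtained from $R/\p$ by inverting countably many elements, and this fails for such rings.
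\end{disc}

\end{document}
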